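\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gen}[1]{\langle\cS\rangle_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf Groups generated by\\[2pt] multimode optical gates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{10.5cm}{\small
{\bf Abstract.}
Let $\cS$ be a set of unitary matrices of size at most $k$, each of which
may be applied to any ordered set of coordinates of $\C^n$. We find the
closed group generated in this way for all $n>k$. Unless all the matrices
are monomial, it contains $SO(n)$ or $SU(n)$, or the stabilizer of
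$(1,\dots,1)$ in one of these groups. This solves the problem of Bouland
and Aaronson on the classification of linear-optical gate sets.
We also describe the groups arising for $n=k$, where sporadic examples
occur up to $n=9$.}
\end{center}

\section*{Introduction}

\noindent{\bf 1.}
Let $g$ be a unitary $k\times k$ matrix. In linear optics $g$ is called a
{\bf gate} on $k$ modes. A {\bf placement} of $g$ on $n\ge k$ modes is an
element of $U(n)$ acting as $g$ on some $k$ coordinates, taken in any order,
and as the identity on the others. For a set $\cS$ of gates, denote by
$\gen n$ the closure of the group generated by all their placements.
The set $\cS$ is {\bf universal} on $n$ modes if $\gen n$ contains $SU(n)$,
or if the gates are real and $\gen n$ contains $SO(n)$. A gate is
{\bf monomial} if it has one nonzero entry in each column. Such gates only
permute the modes and change their phases. One would like to know which
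groups the other gates generate.

Reck, Zeilinger, Bernstein and Bertani \cite{Reck} showed in 1994 that the
set of all two-mode gates is universal. In 2014, Bouland and Aaronson
\cite{BA} proved that a single non-monomial two-mode gate is universal on
three modes, provided that it is real or has determinant $-1$. They left
open the case of the other two-mode gates, and the classification of gates
on three or more modes. Their motivating question was whether some gate set
gives an ``intermediate'' model, nontrivial but too weak for boson sampling
\cite{AA}. Sawicki \cite{Saw} proved universality for almost all gates in
$SO(3)$, and found one that is not universal on three or four modes.
Sawicki and Karnas \cite{SK} gave an algorithm testing the universality of
a given finite set, and applied it to gates in $SO(2)$ and $SU(2)$.

\medskip\noindent
Here we give the classification for gates on any number of modes.

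\bigskip
\noindent{\bf 2.}
The proof in \cite{BA} goes through the list of closed subgroups of $SU(3)$,
and no such list is available in arbitrary dimension. We use instead that
$\gen n$ is normalized by the transpositions of the modes, which are
reflections. The group is then governed by the family of root lines of
these reflections and of their conjugates.

Call a gate {\bf unit-sum} if each of its rows sums to $1$. Let $\cS$ be a
set of gates on at most $k$ modes, not all monomial. Section 2 contains the
following results.

\begin{itemize}
\item For every $n>k$, the group $\gen n$ is determined by three invariants:
whether all the gates are real, whether all are unit-sum, and the closed
group generated by their determinants (Theorem~\ref{main}).

\item In particular, $\cS$ is universal on $k+1$ modes unless all its gates
are unit-sum. The number $k+1$ cannot be lowered for any $k\ge2$.

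\item There are no intermediate gate sets. Even unit-sum gates reproduce the
photon statistics of every real $m$-mode interferometer, using
$\max(3m,k+1)$ modes and no postselection. If some gate is not real, the
same holds for every complex interferometer (Theorem~\ref{sampling}).
\end{itemize}

\noindent
We also list the groups generated by monomial gates for $n>k$
(Proposition~\ref{monomial}). These results use no classification of finite
groups.

In Section 3 we allow $n=k$. This amounts to studying all closed subgroups
of $U(n)$ normalized by the permutation matrices. They fall into a few
series, together with sporadic cases for $n\le 9$ which are listed in the
Appendix (Theorem~\ref{all}). The closest earlier result is that of Li and
Whitney \cite{LW}, completing work of Gordon and Lewis \cite{GL}. Using Lie
theory and finite real reflection groups, they classified the closed
subgroups of $O(n)$ containing $-I$ and the permutation matrices.
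Theorem~\ref{all} is a complex counterpart of their theorem.

\section{Preliminaries}

\noindent{\bf Notation.}
Throughout the paper $n\ge3$. Let $e_1,\dots,e_n$ be the standard basis of
$V=\C^n$, and let $x^*$ denote the conjugate transpose of $x$. Put
$$u=e_1+\dots+e_n,\qquad V_0=u^\perp,\qquad J=uu^*,\qquad
\omega=e^{2\pi i/3}.$$
For a subspace $E\subset V$, we let $SU(E)$ act as the identity on
$E^\perp$. For $E=V$ or $V_0$, the group of real matrices in $SU(E)$ is
denoted by $SO(E)$.

We identify $S_n$ with the group of permutation matrices. The matrices
commuting with $S_n$ are those of the form $aI+bJ$. The unitary ones among
them are scalar multiples of the matrices
$$z_\lambda=I+\frac{\lambda-1}{n}J,\qquad |\lambda|=1,$$
which fix $V_0$ pointwise and multiply $u$ by $\lambda$. We will need the
bilinear forms
$$B_\lambda(x,y)=(z_\lambda^{-1}x)^T(z_\lambda^{-1}y)
=x^Ty+\frac{\lambda^{-2}-1}{n}\Big(\sum x_i\Big)\Big(\sum y_i\Big).$$

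By a {\bf reflection} we mean a matrix $s_\alpha=I-2\alpha\alpha^*$ with
$|\alpha|=1$. Thus all our reflections have order two. The transposition
$s_{ij}\in S_n$ is the reflection $I-(e_i-e_j)(e_i-e_j)^*$.

\medskip
\noindent{\bf The family of a group.}
Let $G\subset U(n)$ be a closed subgroup normalized by $S_n$, for example
$G=\gen n$. Then $H=GS_n$ is a compact group. Since $G$ is closed and of
finite index in $H$, it contains every connected subgroup of $H$.

The {\bf family} $\Phi$ of $G$ is the $H$-orbit of the line $\C(e_1-e_2)$.
A {\bf root} is a unit vector lying in a line of $\Phi$. Let $E$ be the span
of the roots, and let $R$ be the group generated by the reflections
$s_\alpha$ in the roots. Then $R$ is a normal subgroup of $H$ containing
$S_n$.

\begin{lemma}\label{family}
The space $E$ is $V$ or $V_0$. The graph on $\Phi$ in which non-orthogonal
lines are joined is connected. A normal operator having every root as an
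eigenvector is scalar on $E$. The group $R$ is irreducible on $E$.
\end{lemma}

\begin{proof}
The lines $\C(e_i-e_j)$ belong to $\Phi$, span $V_0$, and lie in one
component of the graph. The components span mutually orthogonal subspaces,
which $H$ permutes transitively. Each of these has dimension at least
$n-1>n/2$, so there is only one. Non-orthogonal eigenvectors of a normal
operator have equal eigenvalues, which gives the third statement. The
orthogonal projection onto an $R$-invariant subspace of $E$ commutes with
all $s_\alpha$. Hence it has every root as an eigenvector and is scalar
on $E$.
\end{proof}

\noindent{\bf Invariant frames.}
A {\bf frame} of a space is a set of mutually orthogonal lines spanning it.
Suppose that $s_\alpha$ preserves a frame. If it preserves each line, it is
diagonal in this frame. Otherwise it takes some line $L$ to a line
$L'\ne L$. Then $\alpha\in L+L'$, so $s_\alpha$ exchanges $L$ and $L'$ and
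fixes the other lines pointwise. In this case we draw $s_\alpha$ as an
{\bf edge} joining the vertices $L$ and $L'$. This is the encoding of
reflections by graphs used by Felikson \cite[Section 2]{Fel} for the groups
$A_n$, $B_n$ and $D_n$.

\begin{lemma}\label{frames}
Every $S_n$-invariant frame of $V$ is one of the following:
\begin{itemize}
\item the frame $\cF_\lambda$ spanned by $z_\lambda e_1,\dots,z_\lambda e_n$;
\item for $n=3$, the Fourier frame, spanned by $(1,1,1)$,
$(1,\omega,\omega^2)$, $(1,\omega^2,\omega)$;
\item for $n=4$, the Hadamard frame, spanned by $(1,1,1,1)$, $(1,1,-1,-1)$,
$(1,-1,1,-1)$, $(1,-1,-1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $K$ of the action of $S_n$ on the frame is an abelian normal
subgroup. If $K\neq1$, then either $n=3$ and $K$ is cyclic of order three,
or $n=4$ and $K$ is the Klein group. In both cases $V$ is the regular
representation of $K$. It has exactly $n$ invariant lines, and these form
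the Fourier or the Hadamard frame.

Let $K=1$. Then $s_{1n},\dots,s_{n-1,n}$ are $n-1$ edges on $n$ vertices.
They generate all permutations of the vertices, so they form a tree. No two
of them commute, so any two edges meet, and the tree is a star. Let $L$ be
its centre. For distinct $i,j<n$ the edge $s_{ij}=s_{in}s_{jn}s_{in}$ joins
two leaves, so $s_{ij}$ fixes $L$ pointwise. Hence $L$ is spanned by a unit
vector $ae_n+bu$, and the other lines by its images $ae_i+bu$. The matrix
$aI+bJ$ is therefore unitary, and so is a multiple of some $z_\lambda$.
\end{proof}

\noindent{\bf Infinite families.}
The next lemma is close to known results on infinite groups containing a
reflection; see Eaton and Perlman \cite{EP} and Katz
\cite[Theorem 1.4]{Katz}. We give a direct proof of the version we need.

\begin{lemma}\label{four}
At least one of the following holds.
\begin{itemize}
\item[(a)] The family $\Phi$ and the group $R$ are finite.
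\item[(b)] The group $H$ preserves a frame of $V$.
\item[(c)] We have $\dim E\ge3$, and for some $\lambda$ the group $G$
contains $z_\lambda SO(E)z_\lambda^{-1}$, while every element of $H$
multiplies $B_\lambda|_E$ by a scalar.
\item[(d)] The group $G$ contains $SU(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fh$ be the Lie algebra of $H$, and let $\alpha$ be a root. Write
$\fh=\fh_+\oplus\fh_-$, where the elements of $\fh_+$ commute with
$s_\alpha$ and those of $\fh_-$ anticommute with it. Then $\fh_-$ consists
of the matrices
$$X_v=v\alpha^*-\alpha v^*,\qquad v\in T_\alpha,$$
for some real subspace $T_\alpha\subset E\cap\alpha^\perp$. If $Y\in\fh_+$,
then $Y\alpha=i\theta\alpha$ with $\theta\in\R$, and
$[Y,X_v]=X_{Yv-i\theta v}$. Thus
\begin{equation}\label{stable}
(Y-i\theta)T_\alpha\subset T_\alpha .
\end{equation}
It follows that the complex span $E_\alpha$ of $\alpha$ and $T_\alpha$ is
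$\fh$-invariant. Since $H$ is transitive on $\Phi$, the number
$t=\dim_\R T_\alpha$ does not depend on $\alpha$.

\smallskip
Suppose that $t=0$. Then the identity component of $H$ preserves each line
of $\Phi$, so $\Phi$ is finite. An element of $R$ acting trivially on $\Phi$
is scalar on $E$, is the identity on $E^\perp$, and has determinant $\pm1$.
Hence $R$ is finite, and (a) holds.

\smallskip
Suppose that $t=1$, and let $v\in T_\alpha$ be a unit vector. The operator
$Y-i\theta$ in (\ref{stable}) is skew-Hermitian and takes $v$ to a real
multiple of $v$, so it annihilates $v$. Therefore $X_v$ is central in $\fh$.
The nonzero eigenvalues of $X_v$ are $i$ and $-i$. They are simple, and the
two eigenlines span $E_\alpha$. This pair of lines depends only on
$\C\alpha$.

The operators attached in this way to two roots $\alpha,\beta$ commute.
Hence each line of the pair of $\alpha$ is an eigenline of the operator of
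$\beta$. So it belongs to the pair of $\beta$ or is orthogonal to $E_\beta$.
Thus all these lines together form an $H$-invariant frame of $E$. Adding
$\C u$ if $E=V_0$, we obtain (b).

\smallskip
Suppose that $t\ge2$. For $v,w\in T_\alpha$ we have
$$[X_v,X_w]=wv^*-vw^*+(w^*v-v^*w)\alpha\alpha^*\in\fh_+ .$$
Let $|v|=1$ and $v^*w=p+iq$ with $p,q$ real. Applying (\ref{stable}) to this
commutator and to the vector $v$, we get $w-pv+3iqv\in T_\alpha$. So
$iv\in T_\alpha$ for every $v\in T_\alpha$ outside the kernel of the form
$\mathrm{Im}\,(v^*w)$ on $T_\alpha$. If this form is nonzero, such vectors
span $T_\alpha$. This leaves two possibilities.
\begin{itemize}
\item[1.] $T_\alpha$ is a complex subspace. Then the $X_v$ and their
commutators span $\mathfrak{su}(E_\alpha)$.
\item[2.] All inner products in $T_\alpha$ are real. Then
$P_\alpha=\R\alpha+T_\alpha$ is a real form of $E_\alpha$, of dimension at
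least $3$, and the $X_v$ and their commutators span
$\mathfrak{so}(P_\alpha)$.
\end{itemize}
In both cases we have a subalgebra $\mathfrak k_\alpha\subset\fh$ which is
irreducible on $E_\alpha$ and zero on $E_\alpha^\perp$. If a root $\beta$ is
not orthogonal to $\alpha$, then $\mathfrak k_\alpha\beta$ is nonzero and
lies in $E_\alpha\cap E_\beta$. This intersection is $\fh$-invariant, so
$E_\alpha=E_\beta$. By Lemma~\ref{family}, $E_\alpha=E$. In the first case
this gives (d).

In the second case, (\ref{stable}) shows that every element of $\fh$ acts on
$E$ as a scalar plus an element of $\mathfrak{so}(P_\alpha)$. As
$\dim E^\perp\le1$ and $\dim E\ge3$, we get
$[\fh,\fh]=\mathfrak{so}(P_\alpha)$, so $H$ normalizes this algebra. Let $B$
be the complex bilinear extension to $E$ of the inner product of $P_\alpha$.
By Schur's lemma, every $\mathfrak{so}(P_\alpha)$-invariant bilinear form is
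proportional to $B$. Hence each element of $H$ multiplies $B$ by a scalar.

A transposition fixes a hyperplane of $E$ pointwise, and $B$ does not vanish
identically on this hyperplane because $\dim E\ge3$. So $S_n$ preserves $B$.
If $E=V_0$, then $B$ is proportional to $B_1|_E$, since $S_n$ is irreducible
on $V_0$. If $E=V$, the matrix of $B$ is unitary and commutes with $S_n$, so
$B$ is proportional to some $B_\lambda$. The connected group
$SO(P_\alpha)\subset G$ is the stabilizer of $B$ in $SU(E)$, and therefore
equals $z_\lambda SO(E)z_\lambda^{-1}$. This gives (c).
\end{proof}

\section{Gates acting on fewer than $n$ modes}

In this section $\cS$ is a set of gates on at most $k$ modes, and $n>k$.
Every placement then fixes some basis vector $e_l$. Being unitary, it also
preserves the $l$-th coordinate of every vector.

\subsection{Gates generating finite or imprimitive groups}

We first show that one unused mode excludes cases (a) and (b) of
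Lemma~\ref{four} for non-monomial gates.

\begin{lemma}\label{finite}
Let $g\in U(n)$ fix $e_n$. If the group $\Gamma$ generated by $g$ and $S_n$
is finite, then $g$ is monomial.
\end{lemma}

\begin{proof}
For $i<n$ put $a_i=e_i-e_n$, so that $I-s_{in}=a_ia_i^*$. For $i,j<n$ we
have $a_i^*ga_j=g_{ij}+1$, and $a_j^*a_i=1$ if $i\neq j$. Therefore
$$g_{ii}+1=\tr\big(g(I-s_{in})\big),\qquad
g_{ij}+1=\tr\big(g(I-s_{jn})(I-s_{in})\big)\quad(i\ne j).$$
The right-hand sides are integer combinations of traces of elements of
$\Gamma$. So all entries of $g$ are algebraic integers in a cyclotomic
field.

We finish with Kronecker's classical argument. Every automorphism $\sigma$
of this field commutes with complex conjugation, so
$\sum_i|\sigma(g_{ij})|^2=1$ for each $j$. Hence all conjugates of an entry
have modulus at most $1$. For a nonzero entry their product is a nonzero
integer, so they all have modulus $1$. Thus each column has exactly one
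nonzero entry.
\end{proof}

\begin{lemma}\label{imprim}
Let $g\in U(n)$ fix $e_n$. If $g$ preserves an $S_n$-invariant frame, then
$g$ is monomial in the standard basis.
\end{lemma}

\begin{proof}
There is nothing to prove for the frame $\cF_1$. For any other frame, take
the basis $f_1,\dots,f_n$ given in Lemma~\ref{frames}. In this basis the
elements of $S_n$ are monomial, and their nonzero entries are sixth roots of
unity. By Lemma~\ref{finite}, it suffices to show the same for $g$.

If a unitary monomial matrix fixes a vector with no zero coordinate, then
each of its nonzero entries is a ratio of two coordinates of equal modulus.
For the Fourier and Hadamard frames the coordinates of $ne_n$ are sixth
roots of unity, and we are done.

For $\cF_\lambda$ with $\lambda\neq1$, the coordinates of $e_n$ are
$(c,\dots,c,1+c)$, where $c=(\bar\lambda-1)/n$ and $0<|c|<1$. If
$|c|\ne|1+c|$, all nonzero entries of $g$ equal $1$. If $|c|=|1+c|$, then
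$\mathrm{Re}\,\lambda=1-n/2$. This means that $n=4$ and $\lambda=-1$, or
$n=3$ and $\lambda=\omega^{\pm1}$. In both cases $(1+c)/c=\lambda$ is a
sixth root of unity.
\end{proof}

\subsection{Gates generating orthogonal and unitary groups}

We call $\cS$ real, or unit-sum, if all its gates are. A gate is unit-sum
exactly when its placements fix $u$.

\begin{theorem}\label{main}
Let $\cS$ be a set of gates on at most $k$ modes, not all monomial, and let
$D\subset U(1)$ be the closed group generated by their determinants. For
every $n>k$, the group $\gen n$ consists of all $h\in U(n)$ such that
\begin{itemize}
\item[1.] $\det h\in D$;
\item[2.] $h$ is real, if $\cS$ is real;
\item[3.] $hu=u$, if $\cS$ is unit-sum.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $k\ge2$, so $n\ge3$. Put $G=\gen n$. All elements of $G$ satisfy
the three conditions, and $\det G=D$ by compactness. So it is enough to show
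that $G$ contains every $h\in SU(n)$ satisfying conditions 2 and 3.

A placement preserves some coordinate, so if it preserves the line $\C u$,
it fixes $u$. Hence $E=V_0$ if $\cS$ is unit-sum, and $E=V$ otherwise. In
both cases $H$ is the identity on $E^\perp$.

Let $g$ be a placement of a non-monomial gate that fixes $e_n$. We go
through the cases of Lemma~\ref{four}. Case (b) is impossible by
Lemma~\ref{imprim}.

In case (a), some positive power of $g$ preserves each line of $\Phi$ and is
thus scalar on $E$. It fixes the projection of $e_n$ to $E$, which is
nonzero, so it is the identity. Hence the determinant takes finitely many
values on the group $\Gamma$ generated by $g$ and $S_n$. The kernel of the
action of $\Gamma$ on $\Phi$ acts by scalars on $E$, and so is finite. Then
$\Gamma$ is finite, which contradicts Lemma~\ref{finite}.

In case (d) we have $SU(E)\subset G$, as required.

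It remains to consider case (c). Let $h$ be any placement, and let
$he_l=e_l$. Then $h$ fixes the projection $x$ of $e_l$ to $E$. Put
$c=(\lambda^{-2}-1)/n$, so that $|c|<1$. The number $B_\lambda(x,x)$ equals
$1-1/n$ if $E=V_0$, and $1+c$ if $E=V$. It is nonzero, so $h$ preserves
$B_\lambda|_E$ exactly.

Suppose that $E=V$ and $c\ne0$. The placement $h$ preserves both $y_l$ and
$B_\lambda(e_l,y)=y_l+c\sum y_i$. So it preserves $\sum y_i$, that is,
$hu=u$. As $h$ was arbitrary, $\cS$ is unit-sum, which contradicts $E=V$.

Thus $E=V_0$ or $\lambda=\pm1$. In either case $B_\lambda|_E$ is the
standard form $x^Ty$, and $z_\lambda$ normalizes $SO(E)$. A unitary matrix
which preserves this form on $E$ and is the identity on $E^\perp$ is real.
Therefore $\cS$ is real and $SO(E)\subset G$, as required.
\end{proof}

\begin{cor}
A set of gates on at most $k$ modes is universal on $n>k$ modes if and only
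if some gate is not monomial and some gate is not unit-sum. In particular,
the only non-monomial two-mode gates that are not universal on three modes
are the partial swaps
$$\frac12\begin{pmatrix}1+\zeta&1-\zeta\\1-\zeta&1+\zeta\end{pmatrix},
\qquad |\zeta|=1,\quad\zeta\ne\pm1 .$$
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{main}. A unit-sum two-mode
gate fixes $(1,1)$ and multiplies $(1,-1)$ by some $\zeta$. It is monomial
exactly when $\zeta=\pm1$.
\end{proof}

\noindent{\bf Remark.}
A partial swap has determinant $\zeta\neq\pm1$, which is why these gates do
not appear in \cite{BA} and \cite{SK}. The condition $n>k$ is needed for
every $k\ge2$: the gate $z_\lambda\in U(k)$ with $\lambda=i$ generates a
group of order four on $k$ modes, and is universal on $k+1$ modes.

\subsection{Gates generating monomial groups}

For a monomial matrix $h$, let $\chi(h)\in U(1)\times\{\pm1\}$ be the pair
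formed by the product of its nonzero entries and the sign of its
permutation. The map $\chi$ is a homomorphism.

\begin{prop}\label{monomial}
Let $\cS$ be a set of monomial gates on at most $k$ modes, and let $n>k$,
$n\geq 3$. Let $\Lambda$ be the closed group generated by the nonzero entries
of the gates, and let $C$ be the closed group generated by $\chi(\cS)$. Then
$\gen n$ consists of all monomial matrices $h$ with nonzero entries in
$\Lambda$ such that $\chi(h)\in C$, and such that $h$ is diagonal if all the
gates are.
\end{prop}

\begin{proof}
The group $G=\gen n$ lies in the group described, and $\chi(G)=C$. So it
suffices to show that $G$ contains the kernel of $\chi$ in that group.

Let $a$ be a nonzero entry of a gate. Choose a placement $g$ with
$ge_n=e_n$ and $ge_j=ae_i$, where $i,j<n$. Then $\rho=gs_{jn}g^{-1}$ is the
reflection along $ae_i-e_n$. Since $S_n$ normalizes $G$, we have
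$\rho s_{jn}\in G$.

Suppose that $i\ne j$. We claim that $G$ contains a $3$-cycle, and hence all
even permutations. If $n\ge4$, take $l\notin\{i,j,n\}$. Conjugating by
$s_{jl}$ gives $\rho s_{ln}\in G$, so $s_{jn}s_{ln}\in G$. If $n=3$, then
$g$ is a diagonal matrix times $s_{12}$. So $s_{12}$ and its conjugate
$s_{13}$ are congruent to diagonal matrices modulo $G$, and their commutator
lies in $G$.

Thus $s_{jn}s_{in}\in G$, whether or not $i=j$. Therefore $G$ contains
$\rho s_{in}$, which is diagonal with entries $a$ and $a^{-1}$ in places $i$
and $n$, and $1$ elsewhere. The conjugates of these matrices by $S_n$
generate a dense subgroup of the group of diagonal matrices with entries in
$\Lambda$ and product $1$. Together with the even permutations, when some
gate is not diagonal, this gives the whole kernel.
\end{proof}

\subsection{Gates sufficient for boson sampling}

The states of $\nu$ photons in $n$ modes form the $\nu$-th symmetric power
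of $\C^n$, on which an interferometer $M\in U(n)$ acts in the natural way.
In boson sampling one applies $M$ and counts the photons in each mode.
Unit-sum gates are not universal, but the next theorem shows that they are
as good as universal ones for this task.

\begin{theorem}\label{sampling}
Let $\cS$ be a set of gates on at most $k$ modes, not all monomial. Let
$U\in U(m)$, and assume that $U$ is real if $\cS$ is real. Let
$n\ge\max(3m,k+1)$. Then there exist $M\in\gen n$ and disjoint sets of modes
$I_1,\dots,I_m$ with the following properties.
\begin{itemize}
\item[1.] For every input state in the first $m$ modes, with vacuum in the
others, the numbers of photons in $I_1,\dots,I_m$ after $M$ have the same
joint distribution as the numbers of photons in the modes $1,\dots,m$
after $U$.
\item[2.] $M$ is a product of at most $n^2$ placements of elements of
$\gen{k+1}$.
\end{itemize}
\end{theorem}

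\begin{proof}
Let $\mathbb K=\R$ if $\cS$ is real, and $\mathbb K=\C$ otherwise. Let $Q_l$
be the group of unit-sum matrices in $SU(l)$ with entries in $\mathbb K$. By
Theorem~\ref{main}, $Q_l\subset\gen l$ for all $l>k$.

Put $c_i=\sum_j\overline{U_{ij}}$. Since $U$ is unitary,
$\sum_i|c_i|^2=m$ and $\sum_iU_{ij}c_i=1$ for all $j$. Choose disjoint sets
$I_i$ of sizes $\lfloor|c_i|^2\rfloor+2$; their total size is at most $3m$.
As $|I_i|\ge2$ and $|I_i|\ge|c_i|^2$, there is a unit vector
$w_i\in\mathbb K^n$ supported on $I_i$ with coordinate sum $c_i$.

The vectors $x_j=\sum_iU_{ij}w_i$ are orthonormal, and each has coordinate
sum $1$. So the systems $(e_1,\dots,e_m,u)$ and $(x_1,\dots,x_m,u)$ have the
same Gram matrix, and some unitary matrix $M$ over $\mathbb K$ takes the
first to the second. Since $n>m+1$, we can arrange that $\det M=1$. Then
$M\in Q_n$.

On the first $m$ modes, $M$ acts as $U$ followed by the isometry
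$e_i\mapsto w_i$. This isometry takes the state with $\nu_i$ photons in mode
$i$, for each $i$, to a state with exactly $\nu_i$ photons in $I_i$, for
each $i$. This proves the first statement.

For the second, note that $Q_3$ is $SO(2)$ or $SU(2)$, and is transitive on
the vectors of $\mathbb K^3$ of given coordinate sum and given norm. The
vector $x=Me_n$ has sum $1$ and norm $1$, so $\sum_{i\ne j}x_i\bar x_j=0$.
Suppose that $x$ has at least three nonzero coordinates. Averaging over the
triples of them, we find a triple $y$ whose sum $\sigma$ satisfies
$|\sigma|^2\le|y|^2$. An element of $Q_3$ takes $y$ to
$(\sigma/2+\tau,\sigma/2-\tau,0)$ for a suitable real $\tau$. This reduces
the support of $x$ and keeps its sum and norm.

After at most $n-2$ such steps the support has at most two elements, and one
more step takes $x$ to $e_n$. Thus at most $n-1$ placements of elements of
$Q_3$ reduce $M$ to an element of $Q_{n-1}$. By induction, $M$ is a product
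of at most $n^2$ such placements. Finally,
$Q_3\subset Q_{k+1}\subset\gen{k+1}$.
\end{proof}

\noindent{\bf Remark.}
The factors lie in the semisimple group $SO(E)$ or $SU(E)$ on $k+1$ modes,
which does not depend on $m$. So for a finite inverse-closed set $\cS$ with
algebraic entries, the Solovay--Kitaev theorem (see \cite{Kup}) approximates
$M$ within $\varepsilon$ by a circuit of
$n^2\,\mathrm{polylog}(n/\varepsilon)$ gates.

\section{Gates acting on all the modes}

Now we allow $k=n$. Every closed subgroup $G\subset U(n)$ normalized by
$S_n$ arises in this way, since one can take $\cS=G$. Cases (a) and (b) of
Lemma~\ref{four} now contain non-monomial groups.

We use the theorem of Shephard and Todd \cite{ST} (see also \cite{LT}) in
the following form. A finite irreducible subgroup of $U(r)$, $r\ge2$,
generated by reflections of order two, either preserves a frame, or is of
type $A_r$, or is one of the groups
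$$\begin{array}{c|c|c|c|c|c|c}
r=2&3&4&5&6&7&8\\ \hline
G_{12},G_{13},G_{22}&G_{23},G_{24},G_{27}&G_{28},\dots,G_{31}&
G_{33}&G_{34},G_{35}&G_{36}&G_{37}
\end{array}$$
Here $A_r$ is the group $S_{r+1}$ permuting the vertices of a regular
simplex centred at the origin. As usual, $G(p,p,n)$ denotes the group of
monomial matrices whose nonzero entries are $p$-th roots of unity with
product $1$.

\begin{lemma}\label{two}
Let $R\subset U(n)$ be generated by reflections and contain $S_n$ properly.
If $R$ preserves two different frames, then $R$ is conjugate to $G(3,3,3)$
or to $G(2,2,4)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{frames}, one of the frames is some $\cF_\lambda$. After
conjugating by $z_\lambda^{-1}$ we may assume that it is $\cF_1$. By the same
lemma, the other frame contains a line $\C v$ with
$|v_1|^2=\dots=|v_{n-1}|^2=p>0$ and $|v_n|^2=q>0$. A non-scalar diagonal
matrix $y\in R$ moves this line, so $v^*yv=0$.

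Up to conjugation by $S_n$, a reflection in $R\setminus S_n$ is either
$\diag(-1,1,\dots,1)$ or $y_as_{12}$, where $y_a=\diag(a,\bar a,1,\dots,1)$
and $a\ne1$. In the first case $y_{-1}\in R$. So $R$ contains some $y_a$ with
$a\ne1$. For every such $a$, the matrices $y_a$ and $s_{2n}y_as_{2n}$ give
$$(a+\bar a+n-3)p+q=0,\qquad (a+n-2)p+\bar aq=0 .$$
Subtracting, we get $p=q$, and then $a+\bar a=2-n$. Thus either $n=3$ and
$a=\omega^{\pm1}$, or $n=4$ and $a=-1$. Moreover, $y=\diag(-1,1,\dots,1)$ is
not in $R$, since $v^*yv=(n-2)p\ne0$. So $R$ is generated by $S_n$ and
$y_a$, and the lemma follows.
\end{proof}

\noindent{\bf Definition.}
A {\bf simplex system} is the set of $n+1$ lines spanned by
$u,\ e_1+bu,\dots,e_n+bu$, where $b\in\C$ and $|1+nb|^2=1/(n+1)$.

\begin{theorem}\label{all}
Let $G$ be a closed subgroup of $U(n)$, $n\ge3$, normalized by $S_n$. Then
at least one of the following holds.
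\begin{itemize}
\item[1.] $SU(n)\subset G$.
\item[2.] $SO(n)\subset z_\lambda^{-1}Gz_\lambda\subset U(1)\cdot O(n)$ for
some $\lambda$.
\item[3.] $G$ preserves $V_0$, and either $SU(V_0)\subset G$; or
$SO(V_0)\subset G$ and $G$ acts on $V_0$ by scalar multiples of real
orthogonal maps; or $G$ acts on $V_0$ by scalar multiples of permutations.
\item[4.] $G$ preserves one of the frames of Lemma~\ref{frames}.
\item[5.] $G$ preserves a simplex system.
\item[6.] $n\le9$, and $G$ normalizes a finite reflection group
$R\supset S_n$ of a type listed in the Appendix.
\end{itemize}
\end{theorem}

\begin{proof}
Case (d) of Lemma~\ref{four} gives 1 or 3, case (c) gives 2 or 3, and case
(b) gives 4. So we may assume that $R$ is finite. By Lemma~\ref{family}, the
Shephard--Todd theorem applies to $R$ acting on $E$, where $r=\dim E$ is
$n-1$ or $n$.

Suppose that $R$ is of type $A_r$. Its reflections are the transpositions of
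$S_{r+1}$, and an automorphism of $S_{r+1}$ preserving the set of
transpositions is inner. By Schur's lemma, $H$ acts on $E$ by scalar
multiples of elements of $R$. If $r=n-1$, then $R=S_n$, and 3 holds.

If $r=n$, then $R$ permutes vectors $w_0,\dots,w_n$ with
$w_i^*w_j=\delta_{ij}-\frac1{n+1}$, and $H$ permutes the lines they span.
Regard $s_{1n},\dots,s_{n-1,n}$ as edges on these $n+1$ vertices. Any two of
them meet, and they form no cycle because their roots are linearly
independent. So they form a star. After renumbering, $S_n$ fixes $w_0$ and
permutes $w_1,\dots,w_n$ as it permutes $e_1,\dots,e_n$. Hence
$w_i=ae_i+bu$ for $i\geq1$. Here $|a|=1$, since $|w_1-w_2|^2=2$, and we may
rescale so that $a=1$. Then $w_0=-\sum_{i\geq1} w_i=-(1+nb)u$. The equality
$|w_0|^2=n/(n+1)$ now gives 5.

Suppose next that $R\ne S_n$ and that $R$ preserves a frame of $E$. Then it
preserves a frame of $V$. If this frame is unique, it is preserved by $H$,
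because $R$ is normal in $H$, and 4 holds. Otherwise Lemma~\ref{two}
gives 6.

In the remaining case $R$ is one of the fifteen exceptional groups above,
so $n\le r+1\le9$. The group $G_{13}$ does not occur. Indeed, it has two
classes of reflections, of sizes $6$ and $12$, and neither class generates
it, whereas $R$ is generated by a single $H$-orbit of reflections. For
$r=n-1$ the groups $G_{23}$, $G_{28}$ and $G_{35}$ do not occur either. They
have no elements of order $4$, $5$ and $7$ respectively, and so do not
contain $S_n$. All the other possibilities appear in the Appendix.
\end{proof}

\begin{cor}
Let $n\ge10$ and $\cS\subset U(n)$. Then $\gen n$ fails to contain $SU(n)$
if and only if all the gates preserve one and the same object of the
following kinds: the line $\C u$, a form $B_\lambda$ up to a factor, a frame
$\cF_\lambda$, or a simplex system.
\end{cor}

\begin{proof}
These objects are $S_n$-invariant, so they are preserved by $\gen n$ exactly
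when they are preserved by $\cS$. None of them is preserved by $SU(n)$. Now
apply Theorem~\ref{all}.
\end{proof}

As an application, we treat the Fourier multiport
$W=n^{-1/2}(\zeta^{jl})$, where $\zeta=e^{2\pi i/n}$ and the modes are
numbered by the residues modulo $n$.

\begin{cor}
For $n\ge4$ the gate $W$ is universal on its own $n$ modes.
\end{cor}

\begin{proof}
Since $Wu=\sqrt n\,e_0$, we have $E=V$. It remains to exclude cases
(a)--(c) of Lemma~\ref{four}. The vectors $x=e_0-e_1$ and $y=Wx$ span lines
of $\Phi$.

The product of the two corresponding reflections has trace
$n-4+|x^*y|^2$. All conjugates of $|x^*y|^2=|\zeta-1|^2/n$ lie in $(0,1)$.
So this trace is not an algebraic integer, and (a) fails.

In case (b), $y$ lies in the span of two lines of an invariant frame. For
$\cF_\lambda$ this forces two coordinates of $y$ to be equal. The same is
true for the Hadamard frame, where one of the two lines must be $\C u$
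because $u^*y\ne0$. But the coordinates $(1-\zeta^j)/\sqrt n$ of $y$ are
distinct.

In case (c), $W^T(I+cJ)W=\mu(I+cJ)$ for some $c$ and $\mu$. The left-hand
side is $W^2+cn\,e_0e_0^T$, and $W^2$ is the permutation $j\mapsto-j$. The
entries $(0,1)$ and $(1,-1)$ give $\mu c=0$ and $\mu c=1$, a contradiction.
\end{proof}

\section*{Appendix}

The table lists the sporadic groups $R$ of Theorem~\ref{all}. The real ones
are written in Coxeter notation: $G_{23}=H_3$, $G_{28}=F_4$, $G_{30}=H_4$,
$G_{35}=E_6$, $G_{36}=E_7$, $G_{37}=E_8$ and $G(2,2,4)=D_4$.

\begin{center}
\begin{tabular}{c|l|l}
$n$ & $E=V$ & $E=V_0$\\ \hline
3 & $G(3,3,3)$, $H_3$, $G_{24}$, $G_{27}$ & $G_{12}$, $G_{22}$\\
4 & $D_4$, $F_4$, $G_{29}$, $H_4$, $G_{31}$ & $G_{24}$, $G_{27}$\\
5 & $G_{33}$ & $G_{29}$, $H_4$, $G_{31}$\\
6 & $G_{34}$, $E_6$ & $G_{33}$\\
7 & $E_7$ & $G_{34}$\\
8 & $E_8$ & $E_7$\\
9 & none & $E_8$
\end{tabular}
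\end{center}

Each group in row $n$ has a reflection subgroup of type $A_{n-1}$. For the
exceptional groups see the tables in \cite{Tay}, and \cite[Chapter 6]{LT}
in rank two. So each of them can be embedded in $U(n)$ as an overgroup of
$S_n$. For example, $S_9$ and the reflection along
$(2,2,2,-1,-1,-1,-1,-1,-1)$ generate the group $E_8$. Thus the bound $n\le9$
in Theorem~\ref{all} is attained.

\begin{thebibliography}{99}

\bibitem{AA} S.~Aaronson, A.~Arkhipov,
{\it The computational complexity of linear optics},
Theory Comput. 9 (2013), 143--252.

\bibitem{BA} A.~Bouland, S.~Aaronson,
{\it Generation of universal linear optics by any beam splitter},
Phys. Rev. A 89 (2014), 062316; arXiv:1310.6718.

\bibitem{EP} M.~L.~Eaton, M.~D.~Perlman,
{\it Generating $O(n)$ with reflections},
Pacific J. Math. 73 (1977), 73--80.

\bibitem{Fel} A.~Felikson,
{\it Spherical simplices generating discrete reflection groups},
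arXiv:math/0212244.

\bibitem{GL} Y.~Gordon, D.~R.~Lewis,
{\it Isometries of diagonally symmetric Banach spaces},
Israel J. Math. 28 (1977), 45--67.

\bibitem{Katz} N.~M.~Katz,
{\it Exponential Sums and Differential Equations},
Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem{Kup} G.~Kuperberg,
{\it Breaking the cubic barrier in the Solovay--Kitaev algorithm},
arXiv:2306.13158.

\bibitem{LT} G.~I.~Lehrer, D.~E.~Taylor,
{\it Unitary Reflection Groups}, Cambridge Univ. Press, 2009.

\bibitem{LW} C.-K.~Li, W.~Whitney,
{\it Closed symmetric overgroups of $S_n$ in $O_n$},
Canad. Math. Bull. 39 (1996), 83--94.

\bibitem{Reck} M.~Reck, A.~Zeilinger, H.~J.~Bernstein, P.~Bertani,
{\it Experimental realization of any discrete unitary operator},
Phys. Rev. Lett. 73 (1994), 58--61.

\bibitem{Saw} A.~Sawicki,
{\it Universality of beamsplitters},
Quantum Inf. Comput. 16 (2016), 291--312; arXiv:1507.08255.

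\bibitem{SK} A.~Sawicki, K.~Karnas,
{\it Universality of single-qudit gates},
Ann. Henri Poincar\'e 18 (2017), 3515--3552; arXiv:1609.05780.

\bibitem{ST} G.~C.~Shephard, J.~A.~Todd,
{\it Finite unitary reflection groups},
Canad. J. Math. 6 (1954), 274--304.

\bibitem{Tay} D.~E.~Taylor,
{\it Simple extensions of reflection subgroups of primitive complex
reflection groups}, arXiv:1201.1348.

\end{thebibliography}

\end{document}
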